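\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title{On the homotopy types of normal projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The basic restriction on the homotopy type of a simply connected smooth complex projective variety is the theorem of Deligne, Griffiths, Morgan, and Sullivan \cite{DGMS}: such a variety is formal, and so it has no nontrivial rational Massey products. Intersection homology carries many other consequences of Hodge theory over to singular varieties, and in 1984 Goresky \cite{Go} asked whether it has a rational homotopy theory and whether its Massey products always vanish on projective varieties. Friedman \cite{F}, who assembled the intersection chains of all perversities into a partially defined commutative algebra, suggested a singular version of the formality theorem as one goal of such a theory.

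The theory has since been built by Chataur, Saralegi, and Tanr\'e \cite{CST}, in the framework of Hovey's perverse algebras \cite{Ho}. In perversity $\bar 0$ it gives the ordinary rational homotopy type of the normalization. Any singular formality theorem would therefore restrict the homotopy types of \emph{normal} projective varieties.

The known results suggest that normality is a strong condition. Without it, every finitely presented group is the fundamental group of an irreducible projective variety, by Simpson \cite{Si}, and every finite complex is homotopy equivalent to the dual complex of a reducible projective variety with simple normal crossings, by Kapovich and Koll\'ar \cite{KK}. With it, the fundamental group is $1$-formal, by Arapura, Dimca, and Hain \cite{ADH}. Chataur and Cirici have proved formality for normal projective surfaces and for several classes of isolated singularities, including those of complete intersections \cite{CC1}, and they have obtained similar results for all perversities at once \cite{CC2}. We have not found a non-formal normal projective variety in the literature.

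Our goal is to show that, once the fundamental group is out of the way, normal projective varieties exhibit every finite homotopy type. Recall that $K$ is a \emph{homotopy retract} of $X$ if there are maps $K\to X\to K$ whose composition is homotopic to the identity.

\begin{theorem}\label{T: retract}
Let $c\geq 2$, let $K$ be a finite $(c-1)$-connected simplicial complex, and let $d\geq \max(2,\dim K)$. Then $K$ is a homotopy retract of a simply connected normal projective variety $X$ of complex dimension $d$. Moreover, $X$ can be chosen to be a hypersurface in a smooth projective variety $M$, in such a way that the singular locus has codimension at least $c$ in $X$, the pair $(M,X)$ is log canonical, and the canonical bundle of $X$ is ample.
\end{theorem}

The case $c=2$ covers all finite simply connected complexes. So if a property of homotopy types passes to retracts, as formality does, and holds for simply connected normal projective varieties with hypersurface singularities, then it holds for every finite simply connected complex. The theorem is proved in Section \ref{S: hyper}.

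In Section \ref{S: massey}, we show that the connectivity hypothesis is optimal for each $c$. We also show that passing to terminal singularities does not bound the failure of formality.

\begin{corollary}\label{C: terminal}
For each $r\geq 3$, there is a simply connected rational projective variety with terminal hypersurface singularities that has a nontrivial $r$-fold Massey product in rational cohomology. This product stays nontrivial in intersection cohomology, in any perversities whose sum is at most a perversity $\bar q$ with $\bar q(2k)\leq k-2$ for all $k\geq 2$.
\end{corollary}

For comparison, the middle perversity has $\bar m(2k)=k-1$.

If arbitrary normal singularities are allowed, then we can prescribe the entire homotopy type in any range of degrees, apart from a factor that carries the hyperplane class. This is the subject of Section \ref{S: exact}.

\begin{theorem}\label{T: exact}
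For every finite simply connected simplicial complex $K$ and every $N$, there are a normal rational projective variety $X$ and an $N$-connected map $X\to K\times \CP^\infty$ whose second component classifies an ample line bundle.
\end{theorem}

\paragraph{Fixing the singularity.} One might still hope for a formality theorem for varieties with a single simple kind of singularity along a smooth stratum, or for a vanishing theorem for those Massey products that land in the middle perversity. In Section \ref{S: type}, which is independent of Sections \ref{S: hyper}--\ref{S: exact}, we settle both matters for quasi-homogeneous singularities.

Let $R=\bigoplus_{i\geq 0}R_i$ be a finitely generated normal graded domain with $R_0=\C$, and suppose that $Z=\Spec R$ has dimension $c\geq 2$ and is smooth away from its vertex $0$. A variety has \emph{singularities of type $Z$} if its germ at each singular point is analytically isomorphic to that of $Z\times \C^k$ at $(0,0)$.

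\begin{theorem}\label{T: type}
The following are equivalent:
\begin{enumerate}
\item the link of $0$ in $Z$ is a rational homology sphere,
\item every projective variety with singularities of type $Z$ is intersection-formal,
\item every projective variety with singularities of type $Z$ is formal.
\end{enumerate}
If these conditions fail, there is a projective variety $Y$ with singularities of type $Z$ that has a nontrivial triple Massey product in perversities $(\bar 0,\bar 0,\bar p)$ for every perversity $\bar p$. We can take $Y$ of dimension $c+1$, or simply connected and of dimension $c+3$.
\end{theorem}

Thus, for these singularities, the formality theorem survives exactly when intersection cohomology reduces to ordinary cohomology. Goresky's question has a negative answer in every perversity, including $\bar m$, already for fourfolds with ordinary double points along a smooth curve. The cone over a smooth plane cubic gives a non-formal normal threefold, and by \cite{CC1} this dimension is the least possible.

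\paragraph{A note on sources and scope.} Encoding a simplicial complex by coordinate subspaces is classical. Making the bad locus of a quotient small and then cutting it away is the method of Godeaux and Serre \cite{Se}. Transporting Massey products through a blow-up is an idea of Babenko and Taimanov \cite{BT}, our use of triangular matrices follows Dwyer \cite{Dw}, and the proof of Lemma \ref{L: cover} is modeled on Stallings's folds \cite{St}. Massey products in intersection cohomology are taken in the algebra of \cite{CST}; we do not attempt a chain-level comparison with the partial algebra of \cite{F}.

\paragraph{Further questions.} We do not know which complexes are homotopy retracts of projective varieties with rational singularities, or what should replace Theorem \ref{T: type} when $Z$ is not quasi-homogeneous.

\section{Background}

Here we fix conventions and state the results that will be used repeatedly.

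\paragraph{Conventions.} Varieties are complex and irreducible, and they carry the classical topology. Their dimensions and codimensions are complex. Homology and cohomology have rational coefficients. A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We identify a simplex with its set of vertices, and we use the same letter for a simplicial complex and its realization.

\paragraph{Perverse algebras.} All perversities are Goresky-MacPherson perversities. For a projective variety $X$, the perverse algebra of \cite{CST} (see \cite{CC3} for a sheaf-theoretic version) consists of complexes $A_{\bar p}(X)$, maps $A_{\bar p}(X)\to A_{\bar q}(X)$ for $\bar p\leq \bar q$, and compatible commutative products $A_{\bar p}(X)\otimes A_{\bar q}(X)\to A_{\bar r}(X)$ for $\bar p+\bar q\leq \bar r$. We call $X$ \emph{intersection-formal} if this algebra is quasi-isomorphic to its cohomology; this is called GM-intersection-formality in \cite{CC2}. We need only two properties, both for normal $X$.
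\begin{enumerate}
\item $A_{\bar 0}(X)$ is quasi-isomorphic to Sullivan's algebra $A_{PL}(X)$.
\item The cohomology $IH^*_{\bar p}(X)$ of $A_{\bar p}(X)$ is the hypercohomology of the Deligne sheaf \cite{GM2}, with its usual $H^*(X)$-module structure. In particular, restriction to the regular part factors through module maps $H^*(X)\to IH^*_{\bar p}(X)\to H^*(X_{\reg})$.
\end{enumerate}

\paragraph{Massey products.} Let $a_1,\ldots,a_r$, $r\geq 3$, be cohomology classes of a differential graded algebra, and write $\bar x=(-1)^{|x|+1}x$. A \emph{defining system} is a family of elements $x_{ij}$, for $0\leq i<j\leq r$ and $(i,j)\neq (0,r)$, such that $x_{i-1,i}$ represents $a_i$ and
\begin{equation}\label{E: MC}
dx_{ij}=\sum_{i<k<j}\bar x_{ik}x_{kj}.
\end{equation}
We call $j-i$ the \emph{length} of $x_{ij}$. The \emph{value} of the system is the class of $\sum_{0<k<r}\bar x_{0k}x_{kr}$. The Massey product $\langle a_1,\ldots,a_r\rangle$ is the set of all values, and it is \emph{nontrivial} if it is nonempty and does not contain $0$.

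Massey products are natural and invariant under quasi-isomorphism, so a formal algebra has no nontrivial ones. If an exact element is added to one entry of a defining system, the entries of greater length can be adjusted to give a defining system with the same value (see \cite{Kr}). A nonempty triple product is a coset of $a_1H^*+H^*a_3$.

For $a_i\in IH^*_{\bar p_i}(X)$, with $\sum \bar p_i$ at most the top perversity, the Massey product \emph{in perversities} $(\bar p_1,\ldots,\bar p_r)$ is defined in the same way. The entry $x_{ij}$ is taken in the least perversity that is $\geq \bar p_{i+1}+\cdots+\bar p_j$; see \cite[Section 4.3]{F} for the properties of these least perversities.

\paragraph{Connectivity theorems.} We use the following three facts.
\begin{itemize}
\item[(L)] \cite[Part II, Section 1.2]{SMT} Let $V$ be a quasi-projective local complete intersection of dimension $n$, let $\phi$ be a morphism with finite fibers from $V$ to a projective space, and let $\Lambda$ be a general linear subspace of codimension $k$. Then $\phi^{-1}(\Lambda)\to V$ is $(n-k)$-connected.
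\item[(N)] \cite[Theorem 2.1]{ADH} If $U$ is a nonempty Zariski open subset of a normal variety $V$, then $\pi_1(U)\to\pi_1(V)$ is surjective.
\item[(S)] \cite{Sm} A continuous semialgebraic surjection of compact semialgebraic sets is $k$-connected if all of its fibers are $(k-1)$-connected.
\end{itemize}

\section{Hypersurfaces with a prescribed homotopy retract}\label{S: hyper}

In this section, we prove Theorem \ref{T: retract}. A divisor with normal crossings maps to the nerve of its components, and so does every nearby hypersurface. We will find a nearby hypersurface that is normal and that still contains a copy of the nerve.

\subsection{Proof of Theorem \ref{T: retract}}

The theorem follows from a quasi-projective version of itself.

\begin{proposition}\label{P: open}
Let $K$ and $c$ be as in Theorem \ref{T: retract}, and let $b\geq 1$. There are a projective variety $W$, a smooth Zariski open subset $W^\circ$ whose complement has codimension at least $b$, and a closed irreducible hypersurface $X^\circ\subset W^\circ$ such that
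\begin{enumerate}
\item the singular locus of $X^\circ$ has codimension at least $c$ in $X^\circ$, and the pair $(W^\circ,X^\circ)$ is log canonical,
\item $X^\circ$ is simply connected, and
\item $K$ is a homotopy retract of $X^\circ$.
\end{enumerate}
\end{proposition}

We postpone the construction to the next two subsections.

\begin{proof}[Proof of Theorem \ref{T: retract}]
Apply the proposition with $b=d+2$, and embed $W$ in a projective space. Let $\Lambda$ be a general linear subspace of codimension $k=\dim W-d-1$, which is positive in the construction below. Then $\Lambda$ misses $W-W^\circ$, so $M=W\cap\Lambda$ is a smooth projective variety of dimension $d+1$, and $X=X^\circ\cap\Lambda$ is a closed hypersurface in $M$. By Bertini's theorem, the singular locus of $X$ has codimension at least $c\geq 2$ and $(M,X)$ is log canonical. So $X$ is normal, by Serre's criterion.

By (L), the inclusion $X\to X^\circ$ is $d$-connected. Hence $X$ is connected and simply connected. Since $\dim K\leq d$, the map $K\to X^\circ$ is homotopic to a map into $X$, and so $K$ is a homotopy retract of $X$.

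Finally, the canonical bundle of $X$ is the restriction of $\omega_{W^\circ}(X^\circ)\otimes\mc O(k)$. This is ample if $W$ was embedded by a sufficiently high power of an ample line bundle.
\end{proof}

\subsection{The ambient toric variety}

We first recall some facts about torus quotients; see \cite[Chapter 1]{MFK} and \cite[Chapter 14]{CLS}. Suppose that a torus $G$ acts diagonally on an affine space $\A$ and that some linear functional is positive on the weights of all coordinates. Fix a character $\theta$. A point is \emph{semistable} if some monomial whose weight is a positive multiple of $\theta$ is nonzero there. The semistable locus has a surjective quotient map $\pi:\A^{ss}\to W$ with $W$ projective. This map takes closed invariant sets to closed sets and preserves their intersections, and so does $\pi\times \mathrm{id}_{\C}$. A point is stable if $\theta$ is interior to the cone spanned by the weights of its nonzero coordinates. On an invariant open set of stable points with trivial stabilizers, $\pi$ is a principal $G$-bundle over a smooth open subset of $W$.

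Now let $V$ be the vertex set of $K$, and let $\mc I$ be the set of simplices of $K$ with at most $c$ vertices. Adjoin a new vertex $0$, put $V^+=V\cup\{0\}$, and let $L$ be the union of $K$ with the cone from $0$ on the $(c-1)$-skeleton of $K$. Thus $I\cup\{0\}$ is a simplex of $L$ for each $I\in\mc I$. We count $\emptyset$ as a simplex of $L$. The $(c-1)$-skeleton is null-homotopic in $K$, so $K$ is a retract of $L$.

Let $G=(\C^*)^{V^+}\times\C^*$, with character lattice $\Z^{V^+}\oplus\Z$, and let $\theta=(0,1)$. Write $e_v$ for the basis vectors of $\Z^{V^+}$ and $\one_J=\sum_{v\in J}e_v$. Put $p=|V^+|$ and $m=\dim G+b$. We let $\A$ be the affine space with the following coordinates:
\[
\begin{array}{lll}
x_v, & v\in V^+, &\text{of weight } (e_v,\,0),\\[2pt]
z_I, & I\in\mc I, &\text{of weight } (\one_{V^+}-p\one_{V-I},\,0),\\[2pt]
y_{\sigma,u}\in\C^m,\ & \sigma\in L,\ u\in\{0\}\cup\{\pm e_v\}_{v\in V^+},\ &\text{of weight } (u-2\cdot\one_{V^+-\sigma},\,1).
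\end{array}
\]
For $\kappa$ large, the functional $(\mu,k)\mapsto \sum_{v\in V}\mu_v+p|V|\mu_0+\kappa k$ is positive on all of these weights, so we obtain a projective quotient $W$. We call $\{v\in V^+\mid x_v=0\}$ the \emph{zero set} of a point of $\A$. Let $\mc U\subset\A$ be the open set on which the zero set is a simplex of $L$ and every vector $y_{\sigma,u}$ is nonzero.

\begin{lemma}\label{L: GIT}
\begin{enumerate}
\item The zero set of a semistable point is a simplex of $L$.
\item Every point of $\mc U$ is stable and has trivial stabilizer.
\item The complement of $W^\circ=\pi(\mc U)$ has codimension at least $b$ in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $J\subset V^+$ is not a simplex of $L$, and let $\ell(\mu,k)=-k-\sum_{v\in J}\mu_v$. This functional vanishes on the weight of $x_v$ for $v\notin J$. On the weight of $z_I$ it equals $-|J|+p\,|J\cap(V-I)|$, which is $\geq 0$ because $J\not\subset I\cup\{0\}$. On the weight of $y_{\sigma,u}$ it is at least $2|J-\sigma|-2$, which is $\geq 0$ because $J\not\subset\sigma$. But $\ell(\theta)=-1$. So every monomial whose weight is a positive multiple of $\theta$ involves some $x_v$ with $v\in J$.

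(2) Consider a point of $\mc U$ with zero set $\sigma$, and let $\beta$ be the weight of $y_{\sigma,0}$. The weights $\beta$ and $\beta\pm(e_v,0)$ all belong to nonzero coordinates. They generate the character lattice, so the stabilizer is trivial, and $\beta$ is interior to the cone that they span. Since $\theta=\beta+2\sum_{v\notin\sigma}(e_v,0)$ and $x_v\neq 0$ for $v\notin\sigma$, the point is stable.

(3) By (1), some $y_{\sigma,u}$ vanishes at each point of $\A^{ss}-\mc U$. Thus $W-W^\circ$ has dimension at most $\dim\A-m$, while $\dim W=\dim\A-\dim G$.
\end{proof}

\subsection{Proof of Proposition \ref{P: open}}

For $\varepsilon\in\C$, let $H_\varepsilon\subset\A$ be the hypersurface defined by
\begin{equation}\label{E: F}
F_\varepsilon=\prod_{v\in V^+}x_v-\varepsilon\sum_{I\in\mc I}z_I\prod_{v\in V-I}x_v^{\,p}.
\end{equation}
Every term has weight $(\one_{V^+},0)$, so $H_\varepsilon$ is $G$-invariant. We will take $X^\circ=\pi(H_\varepsilon\cap\mc U)$ for a small $\varepsilon\neq 0$.

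\begin{proof}[Proof of Proposition \ref{P: open}]
Let $\varepsilon\neq 0$. The polynomial $F_\varepsilon$ has degree one in the $z_I$. The coefficients of the $z_I$ have no common factor, since $x_v$ does not divide the coefficient of $z_{\{v\}}$. So $F_\varepsilon$ is irreducible.

(1) Suppose that at most $c$ of the coordinates $x_v$, $v\in V$, vanish at a point of $\mc U$. Then their indices all lie in some $I\in\mc I$, and $\partial F_\varepsilon/\partial z_I\neq 0$ at that point. So the singular locus of $H_\varepsilon\cap\mc U$ has codimension at least $c+1$ in $\mc U$, and hence at least $c$ in $H_\varepsilon\cap \mc U$.

The restriction of $F_\varepsilon$ to the linear subspace $z=0$ defines a reduced divisor with normal crossings. A log canonical threshold cannot increase under restriction to a smooth subvariety \cite[Section 9.5.A]{La}, so $(\A,H_\varepsilon)$ is log canonical near the origin. A one-parameter subgroup of $G$ contracts $\A$ to the origin, so the pair is log canonical everywhere. Both properties descend along the principal bundle $\mc U\to W^\circ$. In particular, $X^\circ$ is normal.

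(2) On the open subset of $X^\circ$ where no $x_v$ vanishes, we can use $(\C^*)^{V^+}$ to make every $x_v$ equal to $1$. This identifies the subset with
\[
\Big\{z \Bigm| \varepsilon\sum_I z_I=1\Big\}\times\Big(\prod_{\sigma,u}(\C^m-\{0\})\Big)\Big/\C^*,
\]
which is simply connected since $m\geq 2$. By (N), so is $X^\circ$.

(3) It suffices to show that $L$ is a homotopy retract of $X^\circ$. Let $D_v\subset W$ be the image of $\{x_v=0\}\cap\A^{ss}$. These sets are compact, and by Lemma \ref{L: GIT}, $\bigcap_{v\in J}D_v$ is empty unless $J$ is a simplex of $L$. Choose open neighborhoods $O_v\supset D_v$ with the same property, and put $O=\bigcup O_v$. A partition of unity subordinate to the $O_v$ defines a map $r:O\to L$ such that $r(w)$ lies in the simplex $\{v\mid w\in O_v\}$.

The sets $\pi(H_\varepsilon\cap\A^{ss})\times\{\varepsilon\}$ together form a closed subset of $W\times\C$, whose fiber over $0$ is $\bigcup D_v$. As $W-O$ is compact, we have $X^\circ\subset O$ for small $\varepsilon$. Fix such an $\varepsilon\neq 0$.

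For a point $t\in L$ with barycentric coordinates $(t_v)_{v\in V^+}$, let $s(t)$ be the image under $\pi$ of the point
\[
x_v=\max_{v'}t_{v'}-t_v,\qquad z=0,\qquad y_{\sigma,u}=(1,\ldots,1).
\]
The zero set of this point consists of the $v$ for which $t_v$ is largest, so it is a nonempty simplex of $L$. Hence the point lies in $\mc U$ and every term of \eqref{E: F} vanishes there. We have defined a map $s:L\to X^\circ$.

It remains to see that $rs$ is homotopic to the identity. The open sets $s^{-1}(O_v)\cap\{t_v>0\}$ cover $L$, since $t$ lies in the one indexed by any $v$ for which $t_v$ is largest. A subordinate partition of unity defines a map $\psi:L\to L$. For each $t$, the points $t$ and $\psi(t)$ lie in the simplex $\{v\mid t_v>0\}$, while $\psi(t)$ and $rs(t)$ lie in the simplex $\{v\mid s(t)\in O_v\}$. Straight-line homotopies now give $\mathrm{id}\simeq\psi\simeq rs$.
\end{proof}

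\section{Massey products}\label{S: massey}

Theorem \ref{T: retract} produces nontrivial Massey products immediately, since a nontrivial Massey product on a homotopy retract of $X$ pulls back to one on $X$. In this section, we determine the lowest degrees in which they can occur, and we then move them to varieties with terminal singularities.

\subsection{Sharpness of the connectivity hypothesis}

The following is a standard consequence of weights; compare \cite[Section 3]{CC1}.

\begin{proposition}\label{P: sharp}
Let $X$ be a projective local complete intersection whose singular locus has codimension at least $c\geq 2$. Then no Massey product of classes in $H^*(X)$ of degrees less than $c$ is nontrivial.
\end{proposition}
\begin{proof}
By \cite{DGMS}, we may assume that $X$ is singular. A general linear section of dimension $c-1$ is smooth, and by (L), $H^k(X)$ injects into its cohomology for $k<c$. So $H^k(X)$ is pure of weight $k$ for $k<c$.

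The algebra $A_{PL}(X)$ is quasi-isomorphic to an algebra with a second grading, by weight, that is preserved by $d$ and additive under products, and whose cohomology in degree $k$ and weight $w$ is $\mathrm{Gr}^W_wH^k(X)$. See \cite[Theorem 3.23]{CG} over $\C$ and \cite[Section 8]{CH} over $\Q$. As $X$ is projective, this cohomology vanishes for $w>k$.

Suppose $\langle a_1,\ldots,a_r\rangle$ is nonempty and $|a_i|<c$ for all $i$. Represent $a_i$ in weight $|a_i|$, and choose homogeneous entries $x_{ij}$ by induction on length. This is possible in length $2$ because $a_ia_{i+1}=0$. In length $l\geq 3$, the right side of \eqref{E: MC} is a cocycle whose weight exceeds its degree by $l-2$, so it is exact. The same applies to the value.
\end{proof}

Attach a cell to a wedge of three copies of $S^{c-1}$ along the Whitehead product $[\iota_1,[\iota_2,\iota_3]]$, read as a commutator if $c=2$. The result is $(c-2)$-connected and has a nontrivial triple product of classes of degree $c-1$ \cite{UM,Dw}. By the proposition, Theorem \ref{T: retract} fails for this complex. So ``$(c-1)$-connected'' cannot be weakened to ``$(c-2)$-connected.''

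\subsection{Proof of Corollary \ref{C: terminal}}

Let $K_r$ be obtained from a wedge of $r$ copies of $S^3$ by attaching a cell of dimension $2r+2$ along $[\iota_1,[\iota_2,\ldots,[\iota_{r-1},\iota_r]\ldots]]$. Let $a_1,\ldots,a_r\in H^3(K_r)$ be dual to the spheres, and let $t$ generate $H^2(\CP^r)$.

\begin{lemma}\label{L: Kr}
The Massey products $\langle a_1,\ldots,a_r\rangle$ on $K_r$ and $\langle ta_1,\ldots,ta_r\rangle$ on $K_r\times\CP^r$ are nontrivial.
\end{lemma}

We first deduce the corollary.

\begin{proof}[Proof of Corollary \ref{C: terminal}]
Apply Theorem \ref{T: retract} with $c=2$ to a simplicial model of $K_r$, obtaining $X\subset M$ and $s:K_r\to X$. Embed $M$ in $\PP^n$ with $n$ large, and let $X'$ be the blow-up of $\PP^n$ along $X$. This is a rational variety.

Locally, $X$ is given by $F=w_1=\cdots=w_k=0$, where the $w_i$ are coordinates transverse to $M$ and $F$ is an equation for $X$ in $M$. So each chart of $X'$ is either smooth or the product of a smooth variety with
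\[
\{ww'=F\}\subset M\times\C^2.
\]
The singular points of this hypersurface are those with $w=w'=0$ that lie over singular points of $X$. Hence $X'$ is normal, and it is simply connected by (N), applied to $\PP^n-X$.

All of the singular points lie on the Cartier divisor $w=w'$, which is the double cover $w^2=F$ of $M$. Since $(M,X)$ is log canonical, $(M,\frac12X)$ is klt, and so the double cover is klt \cite[Proposition 5.20]{KM}. By inversion of adjunction \cite[Theorem 5.50]{KM}, an exceptional divisor centered in the singular locus has discrepancy $>-1$ for the pair formed by the hypersurface and this Cartier divisor. Dropping the Cartier divisor raises the discrepancy by at least $1$. Thus $X'$ is terminal.

The exceptional divisor $E\subset X'$ is the bundle of lines in the normal bundle $\nu$ of the local complete intersection $X\subset\PP^n$, and $\mc O(E)|_E$ is the tautological line bundle. For $n$ large, $s^*\nu$ has a trivial subbundle of rank $r+1$. This gives a map $g:K_r\times\CP^r\to E$ covering $s$, and we may take $t=g^*c_1(\mc O(E))$.

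Let $N$ be a closed regular neighborhood of $E$. The class $c_1(\mc O(E))$ vanishes on $X'-E$, so it is represented by a PL form $\tau$ that vanishes outside the interior of $N$. Pull the $a_i$ back along $N\to E\to X\to K_r$, and choose a defining system $x_{ij}$ for the resulting classes. The forms $\tau^{j-i}x_{ij}$, extended by zero, are a defining system on $X'$ for classes $b_i$ with $g^*b_i=ta_i$. By naturality and Lemma \ref{L: Kr}, $\langle b_1,\ldots,b_r\rangle$ is nontrivial.

Finally, in a local complete intersection the link of a stratum of codimension $k$ is $(k-2)$-connected \cite{Ha}. So the constant sheaf on $X'$ satisfies the axioms for the Deligne sheaf in each perversity $\bar p\leq\bar q$; compare \cite[Section 5.6]{GM2}. Thus $A_{\bar 0}(X')\to A_{\bar p}(X')$ is a quasi-isomorphism for all the perversities involved, and the Massey product is unchanged.
\end{proof}

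\begin{proof}[Proof of Lemma \ref{L: Kr}]
The obstruction to choosing an entry of length $l$ for the first product lies in $H^{2l+2}(K_r)$, which is zero for $2\leq l<r$. So this product is nonempty, and multiplying $x_{ij}$ by $t^{j-i}$ shows that the second is too.

Suppose the first product contains $0$. Then \eqref{E: MC} can be solved for all $i<j$, including $(0,r)$. This gives a morphism to $A_{PL}(K_r)$ from the minimal Sullivan algebra with generators $x_{ij}$ of degree $2(j-i)+1$ and differential \eqref{E: MC}. The homotopy Lie algebra of this minimal algebra consists of the strictly upper triangular matrices, with the matrix unit $e_{ij}$ in degree $2(j-i)$. The induced map of homotopy Lie algebras takes $\iota_i$ to $\pm e_{i-1,i}$. It therefore takes the attaching class, which is zero in $K_r$, to $\pm e_{0r}\neq 0$. This is a contradiction.

Now consider a defining system for the second product in $A_{PL}(K_r)[t]/(t^{r+1})$. We claim that, without changing the value, we can make each entry of length $l$ divisible by $t^l$. This is clear for $l=1$. If it holds in lengths less than $l$ and $x_{ij}$ has length $l$, then $dx_{ij}$ is divisible by $t^l$. So for $h<l$, the coefficient of $t^h$ in $x_{ij}$ is closed. Its degree $4l+1-2h$ is odd and greater than $3$, so it is exact and can be removed. This proves the claim.

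The leading coefficients now form a defining system for $\langle a_1,\ldots,a_r\rangle$. The original value is $t^r$ times the value of that system, so it is nonzero.
\end{proof}

\section{Prescribing the homotopy type in a range}\label{S: exact}

In this section, we prove Theorem \ref{T: exact}. The variety $X$ will be swept out by a family of linear spaces parametrized by a projective space. The pattern in which these linear spaces meet will reproduce $K$.

\subsection{Preliminaries}

Let $V$ be the vertex set of $K$. Simple connectivity enters only through the following lemma, whose proof we give at the end of the section.

\begin{lemma}\label{L: cover}
There are a finite contractible simplicial complex $E$ and subcomplexes $E_v$, $v\in V$, covering $E$, such that for $\emptyset\neq\sigma\subset V$ the intersection $E_\sigma=\bigcap_{v\in\sigma}E_v$ is nonempty and connected if $\sigma\in K$, and is empty otherwise.
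\end{lemma}

The constructions below depend on an integer $m\geq 2$. We call a map \emph{highly connected} if its connectivity tends to infinity with $m$. If two of $f$, $g$, and $gf$ are highly connected, then so is the third.

For a finite simplicial complex $T$ with vertices in a set $U$, let
\[
P(T)=\bigcup_{\tau\in T}\PP\big((\C^m)^\tau\big)\subset\PP\big((\C^m)^U\big)\subset\CP^\infty.
\]
Define $\mu_T:P(T)\to T$ by $\mu_T[y]=(|y_u|^2/|y|^2)_{u\in U}$.

\begin{lemma}\label{L: PT}
The map $P(T)\to T\times\CP^\infty$ given by $\mu_T$ and the inclusion is $(2m-1)$-connected.
\end{lemma}
\begin{proof}
On homotopy fibers over $\CP^\infty$, this is the map to $T$ from the preimage of $P(T)$ in the unit sphere. Each fiber of that map is a product of copies of $S^{2m-1}$, so (S) applies.
\end{proof}

\subsection{Proof of Theorem \ref{T: exact}}

\begin{proof}[Proof of Theorem \ref{T: exact}]
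Take $E$ from Lemma \ref{L: cover}, with vertex set $U$. Let $B=\PP((\C^m)^U)$ and $B_v=P(E_v)\subset B$. By the two lemmas, $\bigcap_{v\in\sigma}B_v=P(E_\sigma)$ is nonempty and connected for $\sigma\in K$ and is empty otherwise. Since $E$ is contractible, the inclusion of $\bigcup B_v=P(E)$ in $B$ is highly connected.

For each $v$, choose a finite nonempty family of forms $f_{v,j}$ with common zero set $B_v$, all of one degree $e$. Let $\Gamma$ be the vector space of families $g=(g_{v,j})$ of $\C^m$-valued forms of degree $e+1$ on $(\C^m)^U$, and let
\[
H=(\C^m)^V\oplus\big((\C^m)^U\otimes\Gamma\big).
\]
For $[x]\in B$, define a subspace of $H$ by
\[
\mc K_{[x]}=\{(y,\,x\otimes g)\mid f_{v,j}(x)\,y_v=g_{v,j}(x)\text{ for all }v,j\}.
\]
Replacing $(x,g)$ by $(\lambda x,\lambda^{-1}g)$ multiplies both sides of each equation by $\lambda^e$, so this subspace is well defined. The equations are independent, as the vectors $g_{v,j}(x)$ can be prescribed freely. Thus $\mc K$ is a vector subbundle of $B\times H$ of rank at least $m$, and its bundle of lines $\Sigma=\PP(\mc K)$ is a smooth rational projective variety.

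Let $\phi:\Sigma\to\PP(H)$ be the projection, and let $\Sigma_0$ be the proper closed subset where $g=0$. Explicitly,
\[
\Sigma_0=\{([x],[y])\mid [x]\in B_v\text{ whenever }y_v\neq 0\}.
\]
A nonzero tensor $x\otimes g$ determines $[x]$, so the fiber of $\phi$ through a point outside $\Sigma_0$ is that point alone. On the other hand, $\phi(\Sigma_0)=P(K)$, and the fiber over a point $[y]$ with support $\sigma$ is $P(E_\sigma)$. So $\phi$ is birational onto its image and has connected fibers.

Let $X$ be the normalization of $\phi(\Sigma)$. It is rational, and the pullback of $\mc O(1)$ to it is ample. The map $\phi$ lifts to a surjection $\Sigma\to X$, so the fibers of $X\to\phi(\Sigma)$ are connected as well as finite. Hence normalization does not change the topological space, and
\begin{equation}\label{E: pushout}
X\cong \Sigma\cup_{\Sigma_0}P(K).
\end{equation}

We next show that $\Sigma_0\to \Sigma$ is highly connected. It suffices to prove this for the unit circle bundles $\widetilde \Sigma_0\to\widetilde \Sigma$ of the tautological line bundle. Now $\widetilde \Sigma$ is the sphere bundle of $\mc K$, so $\widetilde \Sigma\to B$ is highly connected. The fiber of $\widetilde \Sigma_0\to P(E)$ over $[x]$ is the unit sphere of $\bigoplus_{v:[x]\in B_v}\C^m$, so this map is highly connected by (S). Since $P(E)\to B$ is highly connected, the claim follows. The pair $(\Sigma,\Sigma_0)$ is triangulable, so \eqref{E: pushout} is a homotopy pushout and $P(K)\to X$ is highly connected as well.

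It remains to construct a map from $X$ to $K$. Using $\mu_E\times\mu_K$, the map $\mu_K\phi:\Sigma_0\to K$ factors through the polyhedron
\[
E'=\bigcup_{\sigma\in K}E_\sigma\times\sigma\subset E\times K.
\]
The fibers of $E'\to E$ are simplices, so $E'$ is contractible by (S). Hence $\mu_K\phi$ is null-homotopic and extends over $\Sigma$. By \eqref{E: pushout}, $\mu_K$ extends over $X$. Together with $X\to\PP(H)\subset\CP^\infty$, this gives a map $X\to K\times\CP^\infty$. Its restriction to $P(K)$ is highly connected by Lemma \ref{L: PT}, so the map itself is $N$-connected for large $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L: cover}]
Consider compact contractible polyhedra $E$, covered by subpolyhedra $E_v$ with base points $o_v\in E_v$, such that
\begin{enumerate}
\item $E_\sigma\neq\emptyset$ if and only if $\sigma\in K$, and
\item for each edge $\{v,v'\}$ of $K$, some point of $E_{\{v,v'\}}$ can be joined to $o_v$ in $E_v$ and to $o_{v'}$ in $E_{v'}$.
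\end{enumerate}
To see that such data exist, take the cone on the $1$-skeleton of $K$, and attach a separate copy of each simplex of $K$ at one of its vertices. Since $K$ is simply connected, this contractible polyhedron has a PL map to $K$ that is the inclusion on the $1$-skeleton and on each attached simplex. Let $E_v$ be the preimage of the closed barycentric star of $v$, and let $o_v=v$. The map is surjective, which gives (1), and the midpoints of edges give (2).

Among all such data, choose one for which the total number of components of the sets $E_\sigma$ is least. We claim that $\pi_0(E_\sigma)\to\pi_0(E_v)$ is then injective whenever $v\in\sigma$. If not, there is a PL arc in $E_v$ whose ends lie in different components of $E_\sigma$. Glue a $2$-disk to this arc along half of its boundary. Add the disk to $E_v$, and add the free half of its boundary to $E_{v'}$ for every $v'\in\sigma$. The new polyhedron is contractible and satisfies (1) and (2). No intersection has acquired a new component, and $E_\sigma$ has lost one. This contradicts minimality.

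Let $C_v$ be the component of $E_v$ containing $o_v$, and suppose $q\in C_v\cap E_{v'}$ with $v'\neq v$. By (1) and (2), there is a point $q'\in C_v\cap C_{v'}$. By the claim, $q$ and $q'$ lie in the same component of $E_{\{v,v'\}}$, so $q\in C_{v'}$. Thus $\bigcup C_v$ is disjoint from all of the remaining components of the sets $E_{v'}$. As $E$ is connected, there are no remaining components. So each $E_v$ is connected, and by the claim so is each $E_\sigma$. Now triangulate.
\end{proof}

\section{Singularities of a fixed transverse type}\label{S: type}

In this section, we prove Theorem \ref{T: type}. The Massey products will come from a singular locus with two components. We first give a criterion for this situation and then construct varieties that satisfy it.

\subsection{A criterion, and the proof of Theorem \ref{T: type}}

\begin{lemma}\label{L: criterion}
Let $Y$ be a normal projective variety whose singular locus is a disjoint union $S_1\amalg S_2$ of closed algebraic subsets, and let $U=Y_{\reg}$. Suppose that $a,b\in H^e(Y)$, $\xi\in H^j(U)$, and $\gamma\in H_{j+2e}(U)$ satisfy
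\begin{enumerate}
\item $a^2=b^2=0$, $a|_{S_2}=0$, and $b|_{S_1}=0$,
\item $\xi ab$ is nonzero on $\gamma$, and
\item $a\cap\gamma$ and $b\cap\gamma$ map to zero in $H_*(Y)$.
\end{enumerate}
Put $u=a+b$ and $x=a-(-1)^eb$. Then there is a class $y\in H^{j+1}(Y)$ such that $\langle y,u,x\rangle$ is nontrivial in perversities $(\bar 0,\bar 0,\bar p)$ for every $\bar p$.
\end{lemma}
\begin{proof}
Triangulate $Y$, and let $N_1$, $N_2$ be disjoint closed regular neighborhoods of $S_1$, $S_2$. The closure $U_0$ of their complement is a deformation retract of $U$. We use the same letters for classes and for PL forms representing them. Choose the form $a$ to vanish on $N_2$ and the form $b$ to vanish on $N_1$. Let $\rho$ be a $0$-form on $U_0$ that equals $0$ on $\partial N_1$ and $1$ on $\partial N_2$. The forms
\[
y=d(\rho\xi)\qquad\text{and}\qquad v=\rho\,\xi a+(\rho-1)\,\xi b
\]
vanish on $\partial N_1\cup\partial N_2$, so they extend by zero to $Y$. They satisfy $dv=yu$. By (1), we also have $ux=dw$ for some form $w$ on $Y$. So, up to sign, one value of $\langle y,u,x\rangle$ is the class of
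\[
\omega=vx+(-1)^jyw.
\]
On $U_0$ we have $d(\rho\xi w)=yw+(-1)^j\rho\xi ux$. Therefore
\[
[\omega]|_{U}=[(v-\rho\xi u)x]=-[\xi bx]=-[\xi ba].
\]

In perversities $(\bar 0,\bar 0,\bar p)$, the set of values is the coset $[\omega]+y\cdot IH^*_{\bar p}(Y)+H^*(Y)\cdot x$. Restrict to $U$ and evaluate on $\gamma$. The first term gives a nonzero number by (2). The second gives zero since $y$ is exact on $U_0$, and the third gives zero by (3). So no value is zero.
\end{proof}

\begin{proposition}\label{P: Y}
Suppose the link of $0$ in $Z$ is not a rational homology sphere, and let $e\in\{1,2\}$. Then there is a projective variety $Y$ of dimension $c+2e-1$, with singularities of type $Z$, that carries classes satisfying the hypotheses of Lemma \ref{L: criterion}. If $e=2$, then $Y$ is simply connected.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T: type}, assuming Proposition \ref{P: Y}]
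The proposition and the lemma give the last part of the theorem. Taking $\bar p=\bar 0$, they show that (3) implies (1). Condition (2) implies (3) by restriction to perversity $\bar 0$.

If (1) holds, a projective variety $Y$ with singularities of type $Z$ is a rational homology manifold. So $A_{\bar 0}(Y)\to A_{\bar p}(Y)$ is a quasi-isomorphism for every $\bar p$, and the perverse algebra is quasi-isomorphic to the constant one with value $A_{PL}(Y)$. The cohomology of $Y$ is pure, so $A_{PL}(Y)$ is formal (see \cite[Section 3]{CC1}). This proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{P: Y}}

Write $Z^*=Z-\{0\}$, which is homotopy equivalent to the link, and $B=\Proj R=Z^*/\C^*$. We will cut $Y$ out of a bundle with fiber $Z$. The next two lemmas supply the class $\xi$ and the base of the bundle.

\begin{lemma}\label{L: xi}
If the link is not a rational homology sphere, then for some $j$ with $1\leq j\leq c-1$ there is a class $\xi\in H^j(B)$ whose pullback to $Z^*$ is nonzero.
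\end{lemma}
\begin{proof}
The link is a closed connected oriented manifold of real dimension $2c-1$. By Poincar\'e duality, $H^j(Z^*)\neq 0$ for some $j$ in the stated range. The group $\C^*$ acts on $Z^*$ with finite stabilizers, so there is a Gysin sequence
\[
H^j(B)\to H^j(Z^*)\to H^{j-1}(B)\to H^{j+1}(B).
\]
The last map is multiplication by a nonzero multiple of an ample class. Since $B$ is projective of dimension $c-1$ with quotient singularities, this map is injective by the hard Lefschetz theorem. So the first map is surjective.
\end{proof}

\begin{lemma}\label{L: base}
For $e\in\{1,2\}$, there are a smooth projective variety $T$ of dimension $2e$, disjoint smooth divisors $S_1,S_2\subset T$, classes $a,b\in H^e(T)$, an ample line bundle $A$, and a smoothly embedded product of $e$-spheres $C\times C\subset T$ such that
\begin{enumerate}
\item $a^2=b^2=0$, $a|_{S_2}=0$, and $b|_{S_1}=0$,
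\item on $C\times C$, the classes $a$ and $b$ are the pullbacks of a generator of $H^e(C)$ from the first and second factors, and $A$ is topologically trivial, and
\item $C\times \mathrm{pt}$ is isotopic to a sphere $C_1\subset S_1$, and $\mathrm{pt}\times C$ is isotopic to a sphere $C_2\subset S_2$.
\end{enumerate}
If $e=2$, then $T$ is simply connected.
\end{lemma}
\begin{proof}
For $e=1$, let $Q$ be an elliptic curve and $C$ a nonseparating circle. For $e=2$, let $Q=\PP^1\times\PP^1$ and $C=\{(q,\bar q)\}$. In both cases there is a class $\alpha\in H^e(Q)$ with $\alpha^2=0$ that is nonzero on $C$, and there is an ample line bundle $A_Q$ that is topologically trivial on $C$. For $e=2$, take the class of a ruling and $\mc O(1,1)$.

Choose $o\in Q-C$. Let $T$ be obtained from $Q\times Q$ by blowing up $(o,o)$ and then the strict transforms of $Q\times o$ and $o\times Q$, which are disjoint. The second step changes nothing if $e=1$. Let $S_1$ and $S_2$ be the preimages of these strict transforms, and let $a$ and $b$ be the pullbacks of $\alpha$ from the two factors. Let $A$ be the pullback of a high power of $A_Q\boxtimes A_Q$, twisted by exceptional divisors so as to be ample.

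Condition (1) is clear, and (2) holds because $C\times C$ misses the exceptional divisors. The preimage of $(Q-o)\times Q$ in $T$ is the product of $Q-o$ with the blow-up of $Q$ at $o$. Moving the second coordinate to a point over $o$ carries $C\times\mathrm{pt}$ into $S_1$. The other half of (3) is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: Y}]
Let $S=S_1\cup S_2$, and let $s$ be a section of $\mc O_T(S)$ that defines it. After replacing $A$ by a power, we may assume that $A$ is very ample and $A(S)$ is globally generated. Let
\[
\mc Y=\Spec_T\Big(\bigoplus_i R_i\otimes A^i\Big).
\]
This is a bundle over $T$ with fiber $Z$. We identify $T$ with the section formed by the vertices. The complement $\mc Y^*=\mc Y-T$ is a smooth variety of dimension $c+2e$ with a natural map to $B$.

\medskip
\emph{The variety.} The finitely generated algebra $\bigoplus_iR_i\otimes H^0(A^i)$ of functions on $\mc Y$ separates the points of $\mc Y^*$, and its elements of positive degree have no common zero there. Suppose that it is generated in degrees at most $n$. Consider the space
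\[
\C s\oplus\bigoplus_{i=1}^{2n}R_i\otimes H^0(A^i(S))
\]
of sections of the pullback of $\mc O_T(S)$. At any point of $\mc Y^*$, some section from a summand with $1\leq i\leq n$ is nonzero. Its products with the generators above also belong to this space, so the generators are ratios of these sections. The space therefore defines an injective morphism from $\mc Y^*$ to a projective space.

A general member has the form $s+h$ up to a scalar, where $h$ vanishes along $T$. Let $Y'\subset\mc Y$ be its zero set, and let $U'=Y'\cap\mc Y^*$. Then $Y'-U'=S$. By Bertini's theorem and (L), $U'$ is smooth and
\begin{equation}\label{E: conn}
U'\to\mc Y^*\quad\text{is $(c+2e-1)$-connected.}
\end{equation}
Near a point of $S$, trivialize the bundles and complete $s$ to local coordinates $(s,t)$ on $T$. Since $h$ vanishes along $T$, the map $(z,s,t)\mapsto(z,s+h,t)$ is a local analytic automorphism of $Z\times T$. So $Y'$ is locally isomorphic to $Z\times\C^{2e-1}$ along $S$. In particular, $Y'$ is normal and irreducible, with singular locus $S$.

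Take a projective compactification of $Y'$. Its boundary is disjoint from the compact set $S$. By Hironaka's theorem, after blow-ups with centers in the boundary we obtain a projective variety $Y\supset Y'$ such that $U=Y-S$ is smooth, $Y'\to T$ extends to $Y$, and $U'\to B$ extends to $U$. Then $Y$ has singularities of type $Z$. Pull $a$ and $b$ back to $Y$, and pull the class $\xi$ of Lemma \ref{L: xi} back to $U$. Hypothesis (1) of Lemma \ref{L: criterion} holds by Lemma \ref{L: base}.

\medskip
\emph{The cycle.} Choose $\zeta\in H_j(Z^*)$ on which $\xi$ is nonzero. A trivialization of $A$ over $C\times C$ identifies the part of $\mc Y^*$ over $C\times C$ with $Z^*\times C\times C$, compatibly with the maps to $B$. The class $\xi ab$ is nonzero on $\zeta\times[C\times C]\in H_{j+2e}(\mc Y^*)$. Since $j\leq c-1$, \eqref{E: conn} shows that this homology class comes from some $\gamma\in H_{j+2e}(U')$. The image of $\gamma$ in $H_*(U)$ satisfies hypothesis (2).

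To verify hypothesis (3), we show that $a\cap\gamma$ vanishes in $H_{j+e}(Y')$; the argument for $b\cap \gamma$ is symmetric. In $\mc Y^*$, the class $a\cap\gamma$ is a multiple of $\zeta\times[\mathrm{pt}\times C]$. By Lemma \ref{L: base}, it therefore comes from the part of $\mc Y^*$ over $C_2$.

The bundle $A$ is smoothly trivial on a neighborhood $N$ of $C_2$ in $T$, so we may identify $\mc Y|_N$ with $Z\times N$. For $q\in C_2$, let $\Delta_q\subset N$ be the normal disk to $S_2$ at $q$ in a thin tubular neighborhood. The section $s$ has a single, nondegenerate zero on $\Delta_q$, and $h(z,\cdot)$ tends to $0$ in the $C^1$ topology as $z$ tends to the vertex. So for $z$ in a small conical neighborhood $Z_\delta$ of the vertex, $s+h(z,\cdot)$ has a unique zero $\varphi(z,q)$ on $\Delta_q$, and this zero depends continuously on $(z,q)$. We obtain a map
\[
\Phi:Z_\delta\times C_2\to Y',\qquad \Phi(z,q)=(z,\varphi(z,q)).
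\]

The restriction of $\Phi$ to $(Z_\delta-\{0\})\times C_2$ takes values in $U'$, and it is homotopic in $\mc Y^*$ to the inclusion. By \eqref{E: conn}, $H_{j+e}(U')\to H_{j+e}(\mc Y^*)$ is an isomorphism. Hence $a\cap\gamma$ is the image under $\Phi$ of a class on $(Z_\delta-\{0\})\times C_2$. But $H_{j+e}(Z_\delta\times C_2)=0$, since $Z_\delta$ is contractible and $j>0$. So $a\cap\gamma$ vanishes in $Y'$.

\medskip
\emph{The fundamental group.} Let $e=2$. Since $T$ is simply connected, $\pi_1(\mc Y^*)$ is generated by loops in a fiber $Z^*$. By \eqref{E: conn}, $\pi_1(U')$ is then generated by the images under $\Phi$ of loops in $(Z_\delta-\{0\})\times\{q\}$. These loops contract in $Y$. By (N), $Y$ is simply connected.
\end{proof}

\end{document}
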